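\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Rho}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\begin{document}
\title[Special metrics of bounded distortion]
{Special metrics and scales of bounded distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C18, 53C25, 30C65, 32V05}
\begin{abstract}
A conformal structure may contain an Einstein metric and a CR structure may
admit an Einstein contact form. Although these are differential conditions, we
show that on a closed manifold both survive uniform limits of the underlying
structure. The reason is a compactness theorem in which nothing is assumed about
the scale. In four dimensions, any bound on quasiconformal distortion gives
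smooth compactness, both for Einstein metrics and for anti-self-dual structures.
It follows that the Teichm\"uller distance on the Einstein moduli space is
complete in every dimension and proper in dimension four.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
Suppose $M$ is a closed connected manifold of dimension $n\geq3$. The
{\em distortion\/} of one continuous Riemannian metric $g$ with respect to
another one $b$ is
$$K(g,b)=\sup\left\{|v|_g/|w|_g\ :\ x\in M,\ v,w\in T_xM,\ |v|_b=|w|_b=1\right\}.$$
It depends only on the two conformal classes. Its logarithm is a distance between
such classes, and convergence in this distance is {\em uniform convergence}.

Some conformal classes are special in that they contain an Einstein metric.
Eastwood and Zalabov\'a~\cite{EZ} characterise them by means of distinguished
curves: a metric is Einstein precisely when all its geodesics are conformal
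circles. Asking the same question in CR geometry, they arrive at the
torsion-free pseudo-Einstein contact forms studied by Leitner~\cite{Le}, which we
shall simply call {\em Einstein}. This article concerns the way in which these
special structures sit among all structures on~$M$. Can a structure that is not
special be uniformly approximated by special ones? Can Einstein metrics
degenerate whilst their conformal classes remain bounded?

The local theory does not answer these questions. The conformal circle equation
involves two derivatives of the metric, as does the first BGG operator
\begin{equation}\label{bgg}
\sigma\longmapsto\mbox{trace-free part of }
(\nabla_a\nabla_b\sigma+\Rho_{ab}\sigma),
\end{equation}
whose positive solutions give the Einstein metrics $\sigma^{-2}g$. Neither
equation passes to a uniform limit. If the Einstein metrics themselves converged
uniformly, elliptic regularity would apply. The difficulty is that we know
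nothing about~$\sigma$, and hence nothing about volumes, diameters, or Einstein
constants.

Einstein metrics certainly do degenerate. In four dimensions, bounds on volume and
diameter give only orbifold limits~\cite{A1,BKN}, and without such bounds there may
be collapse and cusps~\cite{A3,CT}. In higher dimensions, non-collapsed limits may
be singular in codimension four~\cite{CN}. For anti-self-dual and, more generally,
Bach-flat metrics, the orbifold compactness theorems of Tian and
Viaclovsky~\cite{TV} and Anderson~\cite{A4} need a representative of constant
scalar curvature with a bound on its Sobolev constant or on its local volumes.

We shall find that a bound on distortion can replace these hypotheses, and that it
also excludes singularities. Call a family of metrics {\em precompact\/} if every
sequence in it has a subsequence that, after diffeomorphisms and constant
rescalings, converges in $C^\infty$ to a metric on~$M$. The main results are that,
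for any continuous background metric~$b$,
\begin{itemize}
\item in four dimensions, the Einstein metrics with $K(g,b)\leq K$ are precompact
for every~$K$ (Corollary~\ref{four}), and so are the anti-self-dual conformal
structures (Theorem~\ref{asd});
\item in every dimension, the Einstein metrics with $K(g,b)\leq K_n$ are
precompact, where $K_n>1$ depends only on~$n$ (Theorem~\ref{small}), and any $K$
will do if $\int|W|^{n/2}$ is bounded (Theorem~\ref{energy});
\item the statement for small distortion also holds for Einstein contact forms in
strictly pseudoconvex CR geometry (Theorem~\ref{CR}).
\end{itemize}
In particular, in both geometries a smooth uniform limit of special structures is
special (Corollaries~\ref{closed} and~\ref{CRclosed}). This may be compared with
Gromov's theorem~\cite{G2} that lower bounds on scalar curvature survive uniform
limits of metrics. Another consequence is that Teichm\"uller's distance between
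Riemann surfaces extends to a complete metric on the moduli space of Einstein
metrics in every dimension (Corollary~\ref{teich}).

The proofs combine Anderson's method of rescaling by a regularity
radius~\cite{A2} with the rescaling of quasiconformal maps, as in the work of
Lelong-Ferrand~\cite{LF1} and Miniowitz~\cite{M}. We take the largest balls on
which $g$ is regular and measure them with~$b$. If they become small, then
somewhere we see a space of constant curvature that is quasiconformal to $\R^n$ or
to $\R^n\setminus\{0\}$. Zorich's theorem forces it to be all of a sphere or of
Euclidean space, save for at most two points, and then there is too much volume for
$g$ to degenerate. The method needs definite signature and so says nothing about
the contact Legendrean structures also treated in~\cite{EZ}.

\section{Conformal geometry}\label{conformal}
We write $D_R$ for the Euclidean ball of radius $R$ about the origin. A
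diffeomorphism of distortion $K$ is $K^{n-1}$-quasiconformal in the sense
of~\cite{V}. We shall use three facts about quasiconformal maps.
\begin{itemize}
\item[(Q1)] A sequence of $K$-quasiconformal embeddings of a domain of $\R^n$
into~$\R^n$, bounded at two distinct points, has a locally uniformly convergent
subsequence. The limit is either constant or a $K$-quasiconformal embedding
\cite[\S\S19--21,~37]{V}.
\item[(Q2)] Suppose, in addition, that the distortions tend to $1$ with respect to
metrics on source and target that converge locally uniformly to smooth metrics.
Then a non-constant limit is smooth and conformal. Indeed, (Q1) applied on small
balls shows it to be $1$-quasiconformal, and such maps are smooth~\cite{LF2,LS}.
\item[(Q3)] For $n\geq3$, a locally injective quasiregular map to $S^n$ from $\R^n$
or from $\R^n\setminus\{0\}$ extends to a homeomorphism of~$S^n$. Injectivity is
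the Zorich-Gromov theorem for maps from a conformally parabolic manifold to a
simply connected one (see \cite{Z}, \cite[6.30]{G1}, and~\cite{HP}). The extension
is \cite[17.3]{V}.
\end{itemize}

Now let $g$ be an Einstein metric on a closed manifold~$M$. Its {\em regularity
radius\/} $r(x)$ is the supremum of those $\rho$ for which $|\Rm|\leq\rho^{-2}$ and
the injectivity radius is at least~$\rho$ throughout $B(x,\rho)$. This is a
positive $1$-Lipschitz function, bounded by the diameter. By elliptic regularity,
in normal co\"ordinates on $B(x,r(x)/2)$ the metric $r(x)^{-2}g$, its inverse, and
all its derivatives have universal bounds. We call
$$B_x=B(x,r(x)/10)$$
the {\em regular ball\/} at~$x$. A sequence of Einstein manifolds
{\em degenerates\/} if $\inf r/\diam\to0$. By Cheeger-Gromov compactness, a family
on $M$ that contains no degenerating sequence is precompact. We shall also use
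Anderson's regularity theorem \cite[\S3]{A2} in the following standard form.
\begin{itemize}
\item[(A)] There is $\epsilon=\epsilon(n)>0$ such that, if
$|\Ric|\leq\epsilon R^{-2}$ and $\vol B(x,R)\geq(1-\epsilon)\vol D_R$, then
$r(x)\geq\epsilon R$.
\end{itemize}

\begin{lemma}\label{chain}
If a connected set $A$ is covered by $N$ regular balls, then $\sup_Ar$ and
$\diam A$ are at most $C(N)\inf_Ar$. In particular, in a degenerating sequence the
number of regular balls needed to cover the manifold tends to infinity.
\end{lemma}
\begin{proof}
Any two points of $A$ are linked by a chain of at most $N$ overlapping regular
balls. On each of them $r$ varies by a factor of at most~$11/9$.
\end{proof}

The background metric $b$ enters through the {\em size\/} of a regular ball,
$$s(x)=\operatorname{dist}_b(x,M\setminus B_x).$$
For each $g$ this function has a positive lower bound. It is unchanged by constant
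rescalings of~$g$.

Consider a sequence of closed Einstein manifolds $(M_i,g_i)$ with continuous
background metrics $b_i$ such that $K(g_i,b_i)$ is bounded. A {\em window\/} is a
space $\Omega=\R^n$ or $\R^n\setminus\{0\}$ with a base point~$o$, together with
embeddings into $M_i$ of an exhausting sequence of open subsets of~$\Omega$, under
which $b_i$ converges locally uniformly to the Euclidean metric. We regard these
embeddings as inclusions. A window is {\em thick\/} if, for large~$i$,
\begin{enumerate}
\item[(i)] the sizes $s_i$ are uniformly bounded below on each compact subset
of~$\Omega$,
\item[(ii)] some compact subset of $\Omega$ has $g_i$-diameter at least a fixed
positive multiple of~$r_i(o)$.
\end{enumerate}

\begin{lemma}\label{first}
Suppose $g_i$ is a degenerating sequence on a fixed $(M,b)$ with $K(g_i,b)$ bounded.
Then, for suitable constant multiples $b_i$ of~$b$, there is a thick window $\R^n$
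with $s_i(0)=1$ and $s_i\geq1/2$ everywhere.
\end{lemma}
\begin{proof}
If $s_i\geq c>0$ then every $b$-ball of radius $c$ lies in a regular ball. So
Lemma~\ref{chain} shows that $\inf s_i\to0$. Choose $x_i$ with
$s_i(x_i)\leq2\inf s_i$ and put $b_i=s_i(x_i)^{-2}b$. From a finite atlas take
co\"ordinates about $x_i$ and change them affinely so that $x_i$ is the origin and
$b_i$ is Euclidean there. Since $b$ is continuous, we obtain a window. Property~(i)
is clear. For~(ii), observe that $s_i(0)=1$ provides a point of $D_2$
outside~$B_0$.
\end{proof}

\begin{lemma}\label{limit}
Given a thick window, normalise $g_i$ so that $r_i(o)=1$. Then a subsequence has a
limit $Y$, which is a smooth Einstein manifold quasiconformally identified
with~$\Omega$. Convergence means that $\Omega$ is covered by open sets carrying
co\"ordinates~$z_i$, which tend locally uniformly to smooth co\"ordinates on~$Y$,
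and in which $g_i$ tends smoothly to the metric of~$Y$.
\end{lemma}
\begin{proof}
By~(i), each $x\in\Omega$ is the centre of a Euclidean ball $U$ that lies in $B_x$
for all large~$i$. Cover $\Omega$ by countably many such balls. By
Lemma~\ref{chain}, the functions $r_i$ are bounded above and away from zero on
compact sets. On $U$ let $z_i$ be normal co\"ordinates for $g_i$ at~$x$. These are
bounded and uniformly quasiconformal. Passing to a subsequence, we may suppose for
every $U$ that $z_i$ converges as in~(Q1) and that the coefficients of $g_i$
converge smoothly.

Suppose the limit of $z_i$ is constant on one ball. Then the $g_i$-diameters of its
compact subsets tend to zero. The limit on any overlapping ball fails to be
injective, so it is constant too. As $\Omega$ is connected, this contradicts~(ii).
Therefore all the limits are quasiconformal embeddings, and they form an atlas. The
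transition maps are limits of isometries between smoothly convergent metrics, so
they are smooth isometries.
\end{proof}

The limit $Y$ need not be complete. Nevertheless, we have the following.

\begin{lemma}\label{flat}
If the Weyl tensor of $Y$ vanishes, then the sequence does not degenerate.
\end{lemma}
\begin{proof}
In this case $Y$ has constant curvature, say~$k$. Being simply connected, it develops
by a local isometry into the complete simply connected space $S_k$ of that
curvature, which is conformally an open subset of~$S^n$. By~(Q3) the developing map
is injective and omits at most two points of~$S^n$. Hence $k\geq0$, and $Y$ is
isometric to $S_k$ with at most two points removed. Removing points changes neither
distances nor volumes. Exhausting balls of $Y$ by compact sets, we conclude that
\begin{equation}\label{volume}
\liminf_{i\to\infty}\vol_{g_i}B(o,R)\geq V_k(R)\quad\mbox{for every }R,
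\end{equation}
where $V_k(R)$ is the volume of a ball of radius $R$ in~$S_k$. Also, the Einstein
constants of $g_i$ tend to~$(n-1)k$.

If $k=0$, take $R=2/\epsilon$. Then (\ref{volume}) and (A) give $r_i(o)\geq2$ for
large~$i$, contrary to our normalisation.

If $k>0$, then Myers' theorem bounds the diameters and (\ref{volume}) gives
$\liminf\vol M_i\geq\vol S_k$. The Bishop-Gromov inequality now shows that
(\ref{volume}) holds uniformly for balls with arbitrary centres. Applying (A) with a
small fixed $R$ bounds $r_i$ from below on all of~$M_i$.
\end{proof}

\begin{thm}\label{small}
For each $n\geq3$ there is $K_n>1$ with the following property. On any closed
$n$-manifold with a continuous metric~$b$, the Einstein metrics $g$ with
$K(g,b)\leq K_n$ form a precompact family.
\end{thm}
\begin{proof}
Otherwise, for each $j$ there is a closed manifold with a background metric and a
degenerating sequence of distortion at most $1+1/j$. Apply Lemma~\ref{first} to this
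sequence. Select a single term, so far along that $\inf r/\diam\leq1/j$ and that the
window contains~$D_j$, with the background metric within $1/j$ of the Euclidean one
there. The selected terms form a degenerating sequence with a thick window~$\R^n$
and with distortion tending to~$1$. By~(Q2) its limit $Y$ is conformally flat. This
contradicts Lemma~\ref{flat}.
\end{proof}

When the distortion is large, the first window need not have a conformally flat
limit and we must look for another. We shall call the conformally invariant measure
$|W|^{n/2}\,d\vol$ the {\em energy}.

\begin{thm}\label{energy}
Let $M$ be closed, of dimension $n\geq3$, with a continuous metric~$b$. For any
constants $K$ and~$\Lambda$, the Einstein metrics with
$$K(g,b)\leq K\quad\mbox{and}\quad\int_M|W|^{n/2}\,d\vol\leq\Lambda$$
form a precompact family.
\end{thm}
\begin{proof}
Suppose that $g_i$ is a degenerating sequence of such metrics. By Lemmas~\ref{limit}
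and~\ref{flat}, it suffices to find a thick window for a subsequence, in which the
energy of every compact set tends to zero.

Start with the window of Lemma~\ref{first}. We may suppose that the energies converge
weakly to a finite measure on~$\R^n$. For fixed~$R$, the ball $D_R$ is covered by a
bounded number of regular balls. By Lemma~\ref{chain}, therefore, its complement is
not contained in a regular ball when $i$ is large. If $\rho_i\to\infty$ sufficiently
slowly, it follows that
\begin{itemize}
\item[(a)] the difference between $b_i$ and the Euclidean metric tends uniformly to
zero on~$D_{\rho_i^2}$,
\item[(b)] the energy of $\{\rho_i^{1/2}\leq|x|\leq\rho_i^2\}$ tends to zero,
\item[(c)] $M\setminus D_{\rho_i}$ is not contained in a regular ball.
\end{itemize}
Divide the co\"ordinates and all background lengths by~$\rho_i$. We obtain a window
$\R^n\setminus\{0\}$ in which the energy of every compact set tends to zero. Its
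co\"ordinates still extend over the origin, where now $s_i(0)=1/\rho_i$. Take the base
point $o$ on the unit sphere~$S$.

We claim that (ii) holds. Let $V$ be the $g_i$-ball of radius $r_i(o)/100$ about $o$
and suppose that $S\subset V$. Since $V$ is an embedded ball, $M\setminus V$ is
connected. Hence $V$ contains one of the two sides of~$S$. By~(c) it does not contain
the outside. If it contains the inside, then $D_1\subset V\subset B_0$ and so
$s_i(0)\geq1/2$, which is false for large~$i$. Thus $S$ has $g_i$-diameter at least
$r_i(o)/100$, as claimed.

If (i) also holds, we are done. If not, then along a subsequence there are points
$x_i$ in a compact subset of $\R^n\setminus\{0\}$ with $\delta_i=s_i(x_i)\to0$. Start
with $y=x_i$. Whenever there is a point $y'$ with
$$\operatorname{dist}_{b_i}(y,y')\leq\delta_i^{-1/2}s_i(y)\quad\mbox{and}\quad
s_i(y')<s_i(y)/2,$$
replace $y$ by~$y'$. As $s_i$ has a positive lower bound, this process stops, at a
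point $y_i$ within $2\delta_i^{1/2}$ of~$x_i$. Centre the co\"ordinates at $y_i$ and
divide by~$s_i(y_i)$. The result is a window $\R^n$ with $s_i(0)=1$ and with
$s_i\geq1/2$ on balls whose radii tend to infinity. It is thick, just as in
Lemma~\ref{first}, and the energy of its compact sets tends to zero by~(b).
\end{proof}

\begin{cor}\label{four}
On a closed four-manifold, the Einstein metrics with $K(g,b)\leq K$ form a precompact
family for every~$K$.
\end{cor}
\begin{proof}
For an Einstein metric, the Gauss-Bonnet formula gives
$\int|W|^2\,d\vol\leq32\pi^2\chi(M)$.
\end{proof}

To identify limits we need a lemma that goes back to Lelong-Ferrand~\cite{LF1}. We
include a proof so that it can be used again in CR geometry.

\begin{lemma}\label{ferrand}
Suppose $\chi_i:M\to M'$ are diffeomorphisms between two fixed smooth closed Riemannian
manifolds, with distortion tending to~$1$. Then $M$ and $M'$ are conformally
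diffeomorphic.
\end{lemma}
\begin{proof}
Fix $\delta>0$ so small that every subset of $M'$ of diameter at most $\delta$ lies well
inside one of finitely many charts. Let $t_i(x)$ be the largest $t\leq1$ with
$\diam\chi_i(B(x,t))\leq\delta$.

If the $t_i$ are uniformly bounded below along a subsequence, then (Q1) yields a uniform
limit~$\chi$. It is surjective, hence non-constant, hence a local homeomorphism by the
argument of Lemma~\ref{limit}. A local homeomorphism that is a limit of injective maps is
injective. By~(Q2), $\chi$ is a conformal diffeomorphism.

Otherwise, rescale $M$ about points where $t_i$ is within a factor two of its infimum. The
same argument gives a conformal embedding $\chi:\R^n\to M'$, the limit being non-constant
because the image of the closed unit ball has diameter~$\delta$. The complement $E$ of
$\chi(\R^n)$ is a nested intersection of continua, and so is a continuum. The curves from
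$\chi(\overline{D}_1)$ to $E$ have zero modulus, since this is true of the curves from
$\overline{D}_1$ to infinity. Two non-degenerate continua are joined by a family of positive
modulus, so $E$ is a point. Thus $M'$ is simply connected and, by continuity, conformally
flat. It is therefore conformal to the round sphere.

We have shown that $M'$ is conformal either to $M$ or to the round sphere. Exchanging $M$
and $M'$ completes the proof.
\end{proof}

\begin{cor}\label{closed}
On a closed manifold, a smooth conformal class that is a uniform limit of conformally
Einstein classes contains an Einstein metric.
\end{cor}
\begin{proof}
Let $b$ represent the class and suppose $g_i$ are Einstein with $K(g_i,b)\to1$. By
Theorem~\ref{small} we may assume that constant multiples of $\psi_i^*g_i$ converge smoothly
to an Einstein metric~$g$, for some diffeomorphisms~$\psi_i$. Now apply Lemma~\ref{ferrand}
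to $\psi_i:(M,g)\to(M,b)$.
\end{proof}

Let ${\mathcal E}(M)$ be the space of Einstein metrics modulo diffeomorphisms and constant
rescalings, with its usual smooth topology. Define the {\em Teichm\"uller distance\/} by
$$\tau(g,g')=\inf\{\log K(\psi^*g,g')\ :\ \psi\in\operatorname{Diff}(M)\}.$$

\begin{cor}\label{teich}
The Teichm\"uller distance is a complete metric on ${\mathcal E}(M)$, inducing the smooth
topology. Closed balls of radius less than $\log K_n$ are compact. In four dimensions every
closed ball is compact, and meets only finitely many components of~${\mathcal E}(M)$.
\end{cor}
\begin{proof}
If $\tau(g,g')=0$, then $g$ and $g'$ are conformally diffeomorphic by Lemma~\ref{ferrand},
and so define the same point of ${\mathcal E}(M)$ by Obata's theorem~\cite{O}. Thus $\tau$
is a metric. Smooth convergence implies convergence in~$\tau$. By Theorem~\ref{small} and
Corollary~\ref{four}, every sequence in one of the stated balls has a smoothly convergent
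subsequence. This proves that these balls are compact and that the topologies agree. A
Cauchy sequence eventually lies in such a ball, so it converges. Finally, ${\mathcal E}(M)$
is locally connected by a theorem of Koiso~\cite[Chapter~12]{B}.
\end{proof}

\noindent{\bf Remark}\enskip In particular, all degenerations of Einstein four-manifolds lie
at infinite Teichm\"uller distance. By contrast, the orbifold limits of Ricci-flat metrics on
a K3 surface lie at finite distance in the $L^2$ metric~\cite{A3}.

\medskip\noindent{\bf Remark}\enskip The proof gives no value for~$K_n$. We do not know
whether the bound on energy can be omitted from Theorem~\ref{energy} when $n\geq5$.

\section{Four-dimensional geometry}
In this section $M$ is a closed four-manifold and we consider conformal structures whose Bach
tensor vanishes. There is now no preferred metric in the class, so we need a conformally
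invariant substitute for regular balls.

Fix a small $\eta>0$. A {\em good chart\/} at $x$ is a chart $z$ onto~$D_1$, with $z(x)=0$,
in which some metric of the class is within $\eta$ of the Euclidean metric in~$C^5$. Its
{\em core\/} is $\{|z|<1/10\}$. If $z$ is good and $0<t\leq1$, then $z/t$ is a good chart on
$\{|z|<t\}$. We redefine $s(x)$ to be the supremum, over good charts at~$x$, of the
$b$-distance from $x$ to the complement of the core. Again, for each smooth structure this
function has a positive lower bound. Windows are defined as before.

\begin{lemma}\label{gauge}
Suppose $\eta$ is sufficiently small. In any good chart for a Bach-flat structure, a change
of co\"ordinates $C^1$-close to the identity and a change of scale $C^1$-close to $1$ produce
a scalar-flat metric on~$D_{1/2}$, all of whose derivatives have universal bounds.
\end{lemma}
\begin{proof}
Solve the Dirichlet problem for the conformal Laplacian on $D_{9/10}$ with boundary
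value~$1$. This gives a scalar-flat metric $h$, close to Euclidean in~$C^{4,\alpha}$. Next
find $h$-harmonic functions on $D_{4/5}$ with the old co\"ordinates as boundary values. In
these new co\"ordinates $\Ric$ is an elliptic operator on~$h$. For a scalar-flat metric the
Bach equation reads $\Delta\Ric=\Rm*\Ric$ (see~\cite{TV}). Schauder estimates, applied
alternately to $\Ric$ and to~$h$, give the bounds.
\end{proof}

\begin{lemma}\label{conformal_limit}
Let $c_i$ be Bach-flat structures of bounded distortion. Let $\Omega$ be either a window or
$(M,b)$ itself, and suppose the sizes $s_i$ are uniformly bounded below on compact sets. Then
there is a smooth conformal manifold $(Y,c)$ with a quasiconformal homeomorphism
$\chi:Y\to\Omega$ and, along a subsequence, there are smooth embeddings $e_i$ of exhausting
open subsets of $Y$ into $\Omega$ such that $e_i\to\chi$ locally uniformly and
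$e_i^*c_i\to c$ smoothly.
\end{lemma}
\begin{proof}
Each $x\in\Omega$ is the centre of a fixed co\"ordinate ball $U$ that lies in the core of a
good chart $z_i$ at~$x$ for large~$i$. Let $U'$ be the concentric ball of half the radius.
Dilating $z_i$ if necessary, we may suppose that
$$1/100\leq\sup\nolimits_{U'}|z_i|\leq1/10.$$
The functions $z_i$ are still uniformly quasiconformal on~$U$. By~(Q1) a subsequence converges
there, and the limit is not constant. Cover $\Omega$ by countably many balls $U'$ and improve
the charts by Lemma~\ref{gauge}. Along a subsequence we obtain co\"ordinates converging to
quasiconformal embeddings, in which scalar-flat representatives of $c_i$ converge smoothly.

On an overlap two such representatives are related by $h_i'=\phi_i^2h_i$, where $\phi_i$ is
positive and $h_i$-harmonic. The transition maps converge to a homeomorphism. So the integral
of $\phi_i^4$ over a small fixed ball, which is the volume of its image, is bounded above and
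away from zero. By Harnack's inequality, $\log\phi_i$ and all its derivatives are locally
bounded. The transition maps are isometries from $\phi_i^2h_i$ to~$h_i'$, and therefore
converge smoothly. Their limits define~$(Y,c)$. Patching the local identifications by a
partition of unity, as in the proof of Cheeger-Gromov compactness, gives the
embeddings~$e_i$.
\end{proof}

\begin{lemma}\label{notflat}
If $\Omega=\R^4$ and $s_i(0)=1$, then $Y$ is not conformally flat.
\end{lemma}
\begin{proof}
Otherwise, by (Q3) the developing map identifies $Y$ conformally with~$\R^4$. Fix $L$ so large
that $\chi$ maps the ball of radius $L/20$ about $\chi^{-1}(0)$ onto a set containing~$D_3$. For
large~$i$, the map $(e_i^{-1}-e_i^{-1}(0))/L$ defines a good chart at $0$ whose core
contains~$D_3$. Then $s_i(0)\geq2$.
\end{proof}

\subsection{Anti-self-dual structures}
On an oriented four-manifold, a structure with $W^+=0$ is Bach-flat. Recall also that
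$\int(|W^+|^2-|W^-|^2)\,d\vol$ is a fixed positive multiple of the signature.

\begin{thm}\label{asd}
On a closed oriented four-manifold, every sequence of anti-self-dual conformal structures of
bounded distortion has a subsequence that converges smoothly modulo diffeomorphisms.
\end{thm}
\begin{proof}
If the sizes are uniformly bounded below along a subsequence, apply
Lemma~\ref{conformal_limit} with $\Omega=M$. So suppose that $\inf s_i\to0$ and rescale as in
Lemma~\ref{first}. By Lemma~\ref{notflat}, along a subsequence some fixed ball $D_R$ in this
window has energy at least $\delta>0$.

The signature formula bounds the total energy. We may therefore choose $\rho_i\to\infty$
satisfying (a) and (b) from the proof of Theorem~\ref{energy}, and form the window
$\R^4\setminus\{0\}$. Its sizes are bounded below on compact sets. Indeed, if they were not,
the last step of that proof would produce a window $\R^4$ with $s_i(0)=1$ and a conformally
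flat limit, contrary to Lemma~\ref{notflat}. So Lemma~\ref{conformal_limit} provides a
limit~$Y$, which is conformally flat by~(b). Using~(Q3), identify $Y$ conformally with
$\R^4\setminus\{0\}$ in such a way that $\chi$ extends to a homeomorphism of $S^4$ fixing $0$
and~$\infty$.

The smooth sphere $e_i(S^3)$ is uniformly close to~$\chi(S^3)$. It therefore bounds a compact
domain $N_i$ in our co\"ordinate ball, containing the collar $e_i(\{1/2\leq|z|\leq1\})$ and a
fixed neighbourhood of the origin. In particular, $N_i$ contains the earlier ball~$D_R$ for
large~$i$. By Alexander duality, $N_i$ has the homology of a point. Attach
$S^4\setminus D_{1/2}$ to $N_i$ along the collar by means of~$e_i$. The result is a closed
oriented manifold of signature zero.

On the collar, $e_i^*c_i$ converges smoothly to the flat structure. Interpolating between the
two, we obtain conformal structures on these closed manifolds with $\int|W^+|^2\,d\vol\to0$.
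The signature formula gives $\int|W^-|^2\,d\vol\to0$ as well. But the energy is at
least~$\delta$.
\end{proof}

\subsection{A first BGG operator}
A non-trivial solution of (\ref{bgg}) may have zeroes and may change sign. In four dimensions
Corollary~\ref{closed} extends to such solutions.

\begin{thm}
Suppose that smooth conformal structures $c_i$ on a closed four-manifold converge uniformly to
a smooth structure~$c$. If the $c_i$ are Bach-flat, then a subsequence converges smoothly to
$c$ modulo diffeomorphisms. If the kernel of \eqref{bgg} has dimension at least $m$ for
each~$c_i$, then the same is true for~$c$.
\end{thm}
\begin{proof}
Take $b$ in the class~$c$ and suppose the $c_i$ are Bach-flat. If $\inf s_i\to0$, rescaling as in
Lemma~\ref{first} gives a window whose limit is conformally flat by~(Q2). Lemma~\ref{notflat}
forbids this. So Lemma~\ref{conformal_limit} applies to a subsequence with $\Omega=M$, and (Q2)
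shows that $\chi$ is a conformal diffeomorphism. This proves the first assertion.

Solutions of (\ref{bgg}) correspond to parallel sections of the standard tractor
bundle~\cite{BEG}. A non-trivial one defines an Einstein metric on a dense open set, so the Bach
tensor vanishes. For $m\geq1$ we may thus assume that $c_i\to c$ smoothly, in which case the
tractor connections converge too. For each $i$ choose $m$ parallel sections that are orthonormal
at one point for a fixed positive definite inner product. A subsequence converges to $m$
independent parallel sections for~$c$.
\end{proof}

\section{CR geometry}
Now let $(M,H)$ be a closed connected contact manifold of dimension $2n+1\geq3$. A strictly
pseudoconvex CR structure $J$ and a positive contact form $\theta$ determine the Levi metric
$\frac12d\theta(\cdot,J\cdot)$ on~$H$ and, by adding~$\theta^2$, the Webster metric $g_\theta$
on~$M$. We define $K(J,J_0)$ to be the distortion between the Levi metrics. Here $J_0$ need only be
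a continuous complex structure on $H$ compatible with~$d\theta$.

The contact form is {\em Einstein\/} if its Webster torsion vanishes and
$\Rho_{\alpha\bar\beta}=\lambda h_{\alpha\bar\beta}$ for a constant~$\lambda$, where
$h_{\alpha\bar\beta}$ is the Levi form. According to \cite[\S4]{EZ}, this says exactly that all its
contact geodesics are distinguished. Equivalently, $g_\theta$ is Sasakian and its transverse
K\"ahler metric is Einstein, in which case
\begin{equation}\label{eta}
\Ric=a\,g_\theta+(2n-a)\,\theta^2
\end{equation}
for a constant~$a$. When $\lambda>0$, just one constant multiple of $\theta$ has $a=2n$.

The argument of \S\ref{conformal} adapts as follows. Euclidean space is replaced by the Heisenberg
group~${\mathbb H}^n$, co\"ordinates by Darboux co\"ordinates, and distances by
Carnot-Carath\'eodory distances. Dividing lengths by $t$ means replacing $\theta$ by~$t^{-2}\theta$,
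and co\"ordinates are rescaled by Heisenberg dilations. For uniformly bounded sequences, which are
all that we need, (Q1) is due to Kor\'anyi and Reimann \cite[Theorem~F]{KR}. For~(Q2) we use the
theorem of Capogna, Citti, Le Donne, and Ottazzi~\cite{CCLO} that $1$-quasiconformal maps between
sub-Riemannian contact manifolds are smooth and conformal. Such a map between Levi metrics preserves
$J$ up to sign, and the sign does not affect the existence of an Einstein form.

It remains to define regular balls and to replace Lemma~\ref{flat}. Choose $C$ so that the standard
Webster metric on ${\mathbb H}^n$ has $|\Rm|<C$ and injectivity radius greater than~$1/C$. Say that
$t>0$ is {\em admissible\/} at $y$ if the Webster metric of $t^{-2}\theta$ has $|\Rm|\leq C$ and
injectivity radius at least $1/C$ throughout its Riemannian unit ball about~$y$. Let $r(x)$ be the
supremum of those $\rho$ such that every $t\leq\rho$ is admissible throughout the
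Carnot-Carath\'eodory ball $B(x,\rho)$. As $t\to0$ the rescaled structures converge to
${\mathbb H}^n$, so $r$ is positive. It is $1$-Lipschitz and at most $C\diam M$.

On a Sasakian manifold $\nabla\theta=\frac12d\theta$, and $\nabla d\theta$ is a universal algebraic
expression in $g_\theta$ and~$\theta$. So (\ref{eta}) bounds all covariant derivatives of $\Ric$ at
an admissible scale, and harmonic co\"ordinates then bound all derivatives of $g_\theta$, $\theta$,
and~$J$. Consequently, there is $\kappa=\kappa(n)\leq1/10$ such that $B(x,5\kappa r(x))$ lies in a
Darboux chart in which $(r(x)^{-2}\theta,J)$ has universal smooth bounds. We put
$B_x=B(x,\kappa r(x))$.

With these definitions, the proofs of Lemmas~\ref{chain}, \ref{first}, and~\ref{limit} are
unchanged. In Lemma~\ref{first}, a left translation and a linear symplectic transformation make
$J_0$ standard at the origin. A sequence with $\inf r/\diam$ bounded below has, after rescalings and
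diffeomorphisms, a subsequence along which $g_\theta$, $\theta$, and $J$ converge smoothly. By
Gray's stability theorem the diffeomorphisms may be taken to preserve~$H$.

\begin{lemma}\label{CRflat}
Suppose a sequence of closed CR manifolds with Einstein contact forms has a thick window
${\mathbb H}^n$ and distortion tending to~$1$. Then it does not degenerate.
\end{lemma}
\begin{proof}
By~(Q2) the limit $Y$ is CR equivalent to~${\mathbb H}^n$. Its transverse K\"ahler metric is
Einstein. For $n\geq2$ its Bochner tensor, being the Chern-Moser tensor, vanishes~\cite{W}. For
every~$n$, therefore, it has constant holomorphic sectional curvature. Since $Y$ is simply connected,
it develops into one of three homogeneous models, up to a constant factor in~$\theta$. These are the
round sphere, the Heisenberg group, and the standard circle bundle over complex hyperbolic space. As
CR manifolds they are $S^{2n+1}$, the complement of a point, and the complement of~$S^{2n-1}$.

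By the CR version of Liouville's theorem, a local CR diffeomorphism from
${\mathbb H}^n=S^{2n+1}\setminus\{\infty\}$ to $S^{2n+1}$ is the restriction of an automorphism. So the
developing map is injective and omits exactly one point. Hence $Y$ is either the standard Heisenberg
group or a punctured round sphere.

In the first case $Y$ is complete. The Webster metrics of $t^{-2}\theta_i$ then converge to that of
${\mathbb H}^n$ in the pointed smooth sense, uniformly for $t$ in compact subsets of $(0,\infty)$. On
$B(o,2)$ we have $r_i>c$ for some $c>0$ by Lemma~\ref{chain}, so every $t\leq c$ is admissible there.
By our choice of~$C$, every $t\in[c,2]$ is also admissible for large~$i$. Thus $r_i(o)\geq2$, contrary
to the normalisation $r_i(o)=1$.

In the second case $\lambda_i$ has a positive limit. After convergent rescalings the Webster metrics
satisfy $\Ric=2n\,g_\theta$, and $\liminf\vol M_i\geq\vol S^{2n+1}$. As in Lemma~\ref{flat}, their
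curvatures and diameters are bounded above and their injectivity radii are bounded below. A subsequence
therefore converges smoothly, together with $\theta_i$ and~$J_i$, to a closed limit. Such a subsequence
does not degenerate.
\end{proof}

The diagonal argument of Theorem~\ref{small}, with Lemma~\ref{CRflat} in place of Lemma~\ref{flat}, now
gives the following.

\begin{thm}\label{CR}
For each $n\geq1$ there is $K'_n>1$ with the following property. Let $(M,H)$ be a closed contact manifold
of dimension $2n+1$ with a continuous compatible~$J_0$. Then every sequence of strictly pseudoconvex CR
structures $J_i$ on $H$ with Einstein contact forms $\theta_i$ and $K(J_i,J_0)\leq K'_n$ has a subsequence
for which $(J_i,\theta_i)$ converges smoothly, modulo contact diffeomorphisms and constant rescalings.
\end{thm}

\begin{cor}\label{CRclosed}
On a closed contact manifold, a smooth strictly pseudoconvex CR structure that is a uniform limit of
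structures with Einstein contact forms has an Einstein contact form.
\end{cor}
\begin{proof}
We argue as for Corollary~\ref{closed}, so it suffices to check Lemma~\ref{ferrand} for Levi metrics, using
modulus with exponent $2n+2$. Curves to infinity in ${\mathbb H}^n$ have zero modulus because balls have
volume proportional to~$R^{2n+2}$. Two non-degenerate continua in $M$ are joined by a family of positive
modulus by the Loewner property~\cite{HK}. Finally, a closed simply connected flat CR manifold is the
standard sphere. The rest of the proof is unchanged.
\end{proof}

\end{document}
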